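# Symmetry selection, exponentially small magnetization and hysteresis of gap solitons in a spin-orbit coupled Bose-Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gap solitons of a spin-orbit coupled condensate in a Zeeman lattice were found numerically and classified as PT or CPT symmetric. We prove which of them are selected. For attractive interactions and all values of the parameters, every ground state is PT symmetric, pinned and magnetized, and none is CPT symmetric. Near a regular band edge of a lattice with zero mean field we describe all solitons of small norm. Their magnetization is exponentially small in the amplitude, so the power law suggested by numerics is not the asymptotic one. We obtain the sharp laws for the magnetization, the pinning barrier and the translational eigenvalue. The constants in them are explicit integrals, strictly positive at the bottom of the spectrum. There PT solitons are stable, CPT solitons are unstable, and a single soliton has a hysteresis loop with an exponentially small coercive field.

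---

Spin-orbit (SO) coupling [1] ties the internal state of a Bose-Einstein condensate (BEC) to its motion. A spatially periodic Zeeman field [2] adds a lattice whose wells attract the two spin states alternately. A soliton in such a medium is therefore a small magnet, and its magnetization depends on where it sits.

Kartashov, Konotop and Abdullaev [3] found these solitons numerically and classified them by parity (P), time (T) and spin (C) inversions. They reported that the magnetization of PT solitons follows the law $M\sim\epsilon^4$ at small amplitude $\epsilon$. Later work addressed two dimensions, polaritons and extended ground states [4]. To our knowledge, the results on solitons of this model have remained numerical or formal.

The obstacle is familiar from scalar lattices. Solitons bifurcate from a band edge at each symmetry point [5], but the force that distinguishes these points is smaller than any power of $\epsilon$. In [6] two families were obtained under the assumption that a certain coefficient does not vanish. In [7] the corresponding Stokes constant was derived by formal exponential asymptotics and evaluated numerically. For the discrete nonlinear Schrödinger equation there is a rigorous upper bound on the pinning barrier [8], while the sharp formulas we know of are formal or computational [9].

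In this Letter we prove two theorems. The first settles the symmetry of ground states at all amplitudes. The second gives sharp band-edge laws with controlled errors. Three ideas are borrowed: taking moduli of Fourier transforms [10], describing a Fourier tail by a Volterra equation [7,11], and using positivity to exclude a zero Stokes constant, as was done for area-preserving maps [12]. The additional step is to cut the spectrum of the soliton at half the reciprocal lattice vector. This turns the Stokes constants into convergent integrals whose sign can be read off.

We consider the Gross-Pitaevskii equations of [3],

$$
i\Psi_t=\mathcal H\Psi+g(\Psi^\dagger\Psi)\Psi,\qquad 
\mathcal H=-\tfrac12\partial_x^2+i\kappa\sigma_1\partial_x+(\Delta+\delta\cos2x)\sigma_3, \tag{1}
$$

with $g=\pm1$, $\delta>0$ and real $\kappa$. A soliton is a solution $e^{-i\mu t}\psi(x)$ with $0\ne\psi\in H^1$. We write $n=\psi^\dagger\psi$. The atom numbers of the components are $N_{1,2}$, with $N=N_1+N_2$ and $M=(N_1-N_2)/N$. The energy is $\mathcal E=\int(\psi^\dagger\mathcal H\psi+\frac g2n^2)\,dx$.

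Equation (1) is invariant under $PT\psi=\bar\psi(-x)$. At $\Delta=0$ it is also invariant under $S\psi=\sigma_1\psi(x+\pi/2)$ and under $CPT=S\,PT$. As in [3], symmetry is understood up to a constant phase and about any equivalent lattice point. CPT symmetry forces $M=0$.

From now on spinors are written as $\psi=\mathrm{col}(u,v)$, where

$$u=(\psi^{(1)}+\psi^{(2)})/\sqrt2,\qquad v=(\psi^{(2)}-\psi^{(1)})/\sqrt2 .$$

Then $\sigma_1=\mathrm{diag}(1,-1)$ and $\sigma_3\psi=-\mathrm{col}(v,u)$. A ground state is a minimizer of $\mathcal E$ at fixed $N$.

**Theorem 1.** *Let $g=-1$, $\Delta\ge0$ and $N>0$. Ground states exist. Each has the form $e^{i\theta}S^j\psi$, with $j$ even if $\Delta>0$, where the Fourier transforms $\hat u,\hat v$ of $\psi$ are positive everywhere. This $\psi$ is PT symmetric, has $M<0$, and obeys $n(x)<n(0)$ for $x\neq0$. Thus no CPT soliton is a ground state. The ground states peaked at a given point form a compact, orbitally stable set.*

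*Proof.* Let $\mu_*=\inf\sigma(\mathcal H)$ and $e(N)=\inf(\mathcal E-\mu_*N)$, which is finite by the Gagliardo-Nirenberg inequality. Multiply a Bloch wave of energy $\mu_*$ by a real envelope of width $L$. This costs $O(L^{-2})$ in the quadratic energy and gains a term of order $L^{-1}$ in the quartic one, so $e(N)<0$. Rescaling the amplitude gives $e(\vartheta N)\le\vartheta^2e(N)$ for $\vartheta>1$, hence strict subadditivity.

By concentration-compactness [13], minimizing sequences converge along subsequences, up to translations by multiples of $\pi$. The set of minimizers is therefore nonempty and orbitally stable. A minimizer has $\mu N=\mathcal E-\frac12\int n^2<\mu_*N$, so it decays exponentially and $\hat u,\hat v$ are analytic. Neither vanishes identically, because (1) couples them.

Put $\tilde n(p)=\int[\hat u(k+p)\overline{\hat u(k)}+\hat v(k+p)\overline{\hat v(k)}]\,dk$. Then

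$$
\mathcal E=\int\Big[(\tfrac{k^2}2-\kappa k)|\hat u|^2+(\tfrac{k^2}2+\kappa k)|\hat v|^2\Big]dk
-\mathrm{Re}\int\overline{\hat u(k)}\Big[2\Delta\hat v(k)+\delta\sum_\pm\hat v(k\pm2)\Big]dk-\frac1{4\pi}\int|\tilde n|^2dp. \tag{2}
$$

Replacing $\hat u,\hat v$ by their moduli preserves $N$ and raises no term of (2). It thus yields another minimizer $\psi^\bullet$, and every term is unchanged. The equation for $\psi^\bullet$ reads

$$(\tfrac{k^2}2-\kappa k-\mu^\bullet)|\hat u|=\Delta|\hat v|+\tfrac\delta2\sum_\pm|\hat v(k\pm2)|+\tfrac1{2\pi}\tilde n^\bullet*|\hat u| .$$

The right side is continuous and strictly positive. Hence $\hat u$ has no zeros, and likewise $\hat v$.

Equality in the quartic term forces the continuous phases to obey $\theta_u(k+p)-\theta_u(k)=\theta_v(k'+p)-\theta_v(k')$ for all $k,k',p$. So $\theta_u=\theta+ak$ and $\theta_v=\theta'+ak$. Equality in the $\delta$ terms gives $\theta'-\theta\pm2a\in2\pi\mathbb Z$. Therefore $a=j\pi/2$ and $\theta'-\theta\equiv j\pi$, which says that the minimizer is $e^{i\theta}S^j\psi^\bullet$. If $\Delta>0$, the $\Delta$ term makes $j$ even.

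Real Fourier transforms mean PT symmetry. Also $N_1-N_2=-2\int|\hat u||\hat v|<0$, and $\tilde n^\bullet>0$ gives the strict maximum of $n$ at $0$. The minimizers with different peaks form disjoint compact sets, translates of one another and a positive distance apart. A continuous trajectory near their union cannot pass from one to another. ∎

Theorem 1 makes no assumption on the band structure, so it covers the gap-stripe regime of [3] too. At $\Delta=0$ it shows that the symmetry $S$ is spontaneously broken at every $N$.

We now turn to band edges, in any gap and for either sign of $g$. Define

$$\psi^\star=\mathrm{col}(\bar v,\bar u),\qquad \psi\cdot\psi'=uv'+vu',$$

so that $\psi^\dagger\psi'=\psi^\star\cdot\psi'$. The conjugation $\star$ commutes with $\mathcal H$, and we call $\psi$ *real* if $\psi^\star=\psi$.

Let $H$ be $\mathcal H$ at $\Delta=0$. For $s=\pm1$ let $\mathcal K$ be the space of locally $H^1$ spinors with $Sf=isf$. Their components $u$ and $v$ contain the wavenumbers $s+4\mathbb Z$ and $-s+4\mathbb Z$, respectively. Every $L^2$ spinor has a unique expansion $\int_{-2}^2e^{iqx}f(q,x)\,dq$ with $f(q)$ in the $L^2$ closure of $\mathcal K$. In the Fourier basis of $\mathcal K$, the operator $H(q)=e^{-iqx}He^{iqx}$ is a Jacobi matrix with off-diagonal entries $-\delta/2$. Its eigenvalues are thus simple.

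We call a gap edge $\mu_0$ *regular* if, for one choice of $s$, it is an eigenvalue of $H(q)$, $|q|\le2$, only at $q=0$, and the band through it is

$$E(q)=\mu_0+\alpha q^2+O(q^4),\qquad\alpha\ne0 .$$

This is the case of conventional gap solitons in [3]. For their values $\delta=6$, $\kappa=2$, the Supplementary Materials prove that the bottom of the spectrum is regular.

Let $\langle\,\rangle$ denote the mean over $x$. Let $\varphi_q$ be the eigenvector for $E(q)$, with $\varphi=\varphi_0$ real and $\langle\varphi\cdot\varphi_q\rangle=1$. Put $\beta=\langle(\varphi\cdot\varphi)^2\rangle$ and $b=(2|\alpha|/\beta)^{1/2}$. We shall show that the Volterra problem

$$
[H(q)-\mu_0]U(q)=\frac{2\alpha}\beta\int\limits_{\substack{q_1+q_2+q_3=q\\ q_j\ge0}}(U_1\cdot U_2)U_3\,dq_1dq_2,\qquad U(q)=\varphi_q+O(q^2), \tag{3}
$$

where $U_j=U(q_j)$, has a unique continuous solution $U:[0,2]\to\mathcal K$. It defines two real constants,

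$$
\begin{aligned}
A&=2\pi b^4\int\limits_{\substack{q_1+\dots+q_4=4\\0\le q_j\le2}}\big\langle e^{4ix}(U_1\cdot U_2)(U_3\cdot U_4)\big\rangle\,dq_1dq_2dq_3,\\
B&=-4\pi b^2\int_0^2\big\langle e^{2ix}U(q)\cdot\sigma_3U(2-q)\big\rangle\,dq.
\end{aligned} \tag{4}
$$

**Theorem 2.** *Let $\mu_0$ be a regular edge and*

$$g=-\operatorname{sgn}\alpha,\qquad\mu=\mu_0-\alpha\epsilon^2,\qquad\Delta=he^{-\pi/\epsilon},$$

*with $h$ bounded and of either sign. For small $\epsilon>0$ there are a smooth family of real spinors $\psi_a=b\epsilon\,\mathrm{sech}[\epsilon(x-a)]\varphi(x)+O(\epsilon^2)$, $a\in\mathbb R$, and an even $\pi$-periodic function $W(a)=(\mathcal E-\mu N)[\psi_a]$ such that, uniformly in $a$ and $h$,*

$$W(a)=\mathrm{const}+e^{-2\pi/\epsilon}\,[\,gA\cos4a-hB\cos2a+o(1)\,]\quad\text{in }C^2, \tag{5}$$

$$N=2b^2\epsilon\,[1+O(\epsilon^{3/2})],\qquad N_1-N_2=-e^{-\pi/\epsilon}\,[B\cos2a+o(1)]. \tag{6}$$

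*Moreover:*

*(i) The solitons with this $\mu$ and with $N\le3b^2\epsilon$ are exactly the spinors $e^{i\theta}\psi_a$ with $W'(a)=0$.*

*(ii) The points $a\in\frac\pi2\mathbb Z$ give PT solitons. At $h=0$ the points $a\in\frac\pi4+\frac\pi2\mathbb Z$ give CPT solitons.*

*(iii) Suppose $W'(a)=0$ and $e^{2\pi/\epsilon}|W''(a)|$ is bounded away from zero. Then the linearization of (1) has solutions proportional to $e^{\pm\lambda t}$, with real*

$$\lambda^2=\frac{g\beta}{2\epsilon}W''(a)\,[1+o(1)]. \tag{7}$$

*If in addition $\mu_0$ is the bottom of the spectrum and $W''(a)>0$, the soliton is orbitally stable.*

*(iv) If $\mu_0$ is the bottom of the spectrum, then $A>0$ and $B>0$.*

The proof is given in the Supplementary Materials. We describe its consequences, first for $\Delta=0$. By (6), the PT solitons centered at $a=0$ and $a=\pi/2$ have

$$M=\mp\frac{B+o(1)}{N}\exp\Big(-\frac{2\pi b^2}{N}\Big). \tag{8}$$

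At every regular edge, in finite gaps too, $M$ is thus smaller than any power of $\epsilon$. The detuning parameter of [3] is proportional to ours to leading order, so the law $M\sim\epsilon^4$ can only be a fit over an intermediate range. The reason is that $\sigma_3$ shifts $q$ by $2$, while the spectrum of a wide soliton falls off as $e^{-\pi|q|/2\epsilon}$.

If $A\ne0$, each period contains exactly four solitons with $N\le3b^2\epsilon$, up to phase. Two are PT and two are CPT symmetric, so no asymmetric or non-real soliton of such norm exists. The pinning barrier is $2|A|e^{-2\pi/\epsilon}[1+o(1)]$, and

$$\lambda^2=\pm8\beta A\,\epsilon^{-1}e^{-2\pi/\epsilon}\,[1+o(1)], \tag{9}$$

with the upper sign for CPT and the lower sign for PT solitons. At a regular bottom edge, whatever the lattice depth, the PT solitons are therefore orbitally stable and the CPT solitons are linearly unstable.

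Finally, switch on the mean field at a regular bottom edge. Equation (5) becomes the Stoner-Wohlfarth energy of a uniaxial magnet [14], with $2a$ as the angle. The coercive field is

$$\Delta_c=h_ce^{-\pi/\epsilon},\qquad h_c=4A/B. \tag{10}$$

Fix $h\ne\pm h_c$ and let $\epsilon$ be small.

- For $|h|<h_c$, both oppositely magnetized PT solitons are stable. The two CPT solitons continue into unstable solitons at $\cos2a=-h/h_c+o(1)$.
- For $|h|>h_c$, only the two PT solitons remain. The one whose magnetization has the sign of $\Delta$ is unstable.

The stable branches thus form a hysteresis loop.

To conclude, we have proved that attractive ground states are magnetized PT solitons for all parameters. We have also replaced the reported power law by the exponential law (8), and derived the barrier, the growth rate and the coercive field. Some questions remain open. In finite gaps we have not proved that $A$ and $B$ are nonzero, and we have not excluded oscillatory instabilities. Theorem 2 does not cover the doubly degenerate edges that produce stripes.

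## Supplementary Materials

Below, $C$ and $c$ are positive constants independent of $\epsilon$, $a$ and $h$.

**1. The averaged equation.** Let $\tilde S=-isS$. It is the identity on $\mathcal K$ and commutes with $\star$. Let $\mathcal R\psi=\pm\mathrm{col}(v(-x),u(-x))$, with the sign chosen so that $\mathcal R\varphi=\varphi$. Then

$$PT\psi=\pm\mathcal R\psi^\star,\qquad \mathcal R\tilde S\mathcal R=\tilde S^{-1}.$$

Both $\star$ and $\mathcal R$ turn $H(q)$ into $H(-q)$, so $\varphi_{-q}=\varphi_q^\star=\mathcal R\varphi_q$. In particular, $\varphi_1=\partial_q\varphi_q|_{q=0}$ is odd under $\mathcal R$.

The product $(f_1\cdot f_2)f_3$ is a bounded trilinear map on $\mathcal K$. Put $\ell(f)=\beta^{-1}\langle(\varphi\cdot\varphi)\,\varphi\cdot f\rangle$. We give $\mathcal K$ the norm $\|f\|=\max\{|\ell(f)|,\|f\|_{H^1}/\|\varphi\|_{H^1}\}$, with $H^1$ taken over a period. Then $\|\varphi\|=\ell(\varphi)=1$.

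Let $\rho(q)=\frac12\mathrm{sech}(\pi q/2\epsilon)$, so that

$$\int e^{iqx}\rho\,dq=\epsilon\,\mathrm{sech}\,\epsilon x,\qquad \rho*\rho*\rho=\tfrac12(\epsilon^2+q^2)\rho .$$

Denote by $\mathbb E_q$ the average over the plane $q_1+q_2+q_3=q$ with probability density proportional to $\rho(q_1)\rho(q_2)\rho(q_3)$. This density is at most

$$4(\epsilon^2+q^2)^{-1}e^{-\pi\zeta/2\epsilon},\qquad\zeta=\textstyle\sum_j|q_j|-|q|\ge0. \tag{S1}$$

Hence $\mathbb E_q\sum q_j^2\le C(\epsilon^2+q^2)$. As $|q|/\epsilon\to\infty$, the measure tends in total variation to the uniform measure on the triangle $\zeta=0$. We use that limit as the definition of $\mathbb E_q$ at $\epsilon=0$.

For $F:[-2,2]\to\mathcal K$, extended by zero, set

$$\Gamma_\epsilon F(q)=m_\epsilon(q)\,\mathbb E_q[(F_1\cdot F_2)F_3],\qquad m_\epsilon(q)=\frac\alpha\beta(\epsilon^2+q^2)[H(q)-\mu]^{-1}.$$

Equation (3) is $U=\Gamma_0U$. Let $\Pi(q)$ be the spectral projector on $\varphi_q$. Regularity of the edge gives, on all of $[-2,2]$,

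$$m_\epsilon(q)=\beta^{-1}[\Pi(0)+q\Pi'(0)]+O(\epsilon^2+q^2).$$

Suppose $F=\varphi+q\varphi_1+O(q^2)$. The first-order part of the cubic term is odd under $\mathcal R$, so $\Pi(0)$ annihilates it. Also $\Pi'(0)(\varphi\cdot\varphi)\varphi=\beta\varphi_1$. Therefore

$$\Gamma_\epsilon F=\varphi+q\varphi_1+O(\epsilon^2+q^2), \tag{S2}$$

$$\Gamma_\epsilon'(F)r=3\varphi\,\mathbb E_q\ell(r(q_1))+O\Big(\mathbb E_q\big[(\epsilon+\textstyle\sum|q_j|)\|r(q_1)\|\big]\Big). \tag{S3}$$

**2. Solution of (3) and proof of (iv).** On a short interval $[0,q_*]$ use the norm $\sup q^{-2}\|r(q)\|$ for $r=U-\varphi_q$. At $\epsilon=0$ we have $\mathbb E_qq_1^2=q^2/6$. By (S3), the Lipschitz constant of $\Gamma_0$ on any fixed ball is $\frac12+O(q_*)$. By (S2), $\Gamma_0$ maps a sufficiently large ball into itself once $q_*$ is small. Iteration from $\varphi_q$ thus converges to the unique local solution.

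For $q\le2q_*$ at most one $q_j$ exceeds $q_*$. On $[q_*,2q_*]$ the equation is therefore a linear Volterra equation with a bounded kernel, solved by its Neumann series. Finitely many such doublings reach $q=2$. Every step preserves the relation $\mathcal RU^\star=U$. It makes the Fourier coefficients of $U$ all real or all imaginary, so $A$ and $B$ are real. We extend $U$ by $U(-q)=U(q)^\star$.

Now let $\mu_0$ be the bottom of the spectrum, so that $\alpha>0$. For $0<q\le2$, the matrix $H(q)-\mu_0$ is positive definite and has negative off-diagonal entries. Its inverse thus has strictly positive entries. By the Perron-Frobenius theorem, we may take the coefficients of $\varphi_q$ positive.

The cubic product preserves nonnegativity of Fourier coefficients. Hence all the iterates above, and $U$ itself, have nonnegative coefficients. These are strictly positive wherever the right side of (3) is nonzero. That holds for all $q\in(0,2]$, as one sees by considering a first zero of $U$. Since $f\cdot f'=uv'+vu'$ and $-f\cdot\sigma_3f'=uu'+vv'$, both constants in (4) are strictly positive.

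**3. The truncated soliton.** We claim that for small $\epsilon$ the equation $F=\Gamma_\epsilon F$ has a continuous solution such that

$$F(-q)=F(q)^\star=\mathcal RF(q),\qquad\|F(q)-U(q)\|\le o(1)\,(\epsilon+|q|)^{3/2},\quad|q|\le2. \tag{S4}$$

We work with continuous functions having this symmetry, in the norm

$$\sup\|r(q)\|/\omega(q),\qquad\omega=(\epsilon+|q|)^{3/2}e^{\Lambda|q|},\qquad 1\le\Lambda\le1/\epsilon .$$

We need three estimates. The first two are

$$\mathbb E_q\omega(q_1)\le C\omega(q),\qquad\mathbb E_q\big[(\epsilon+\textstyle\sum|q_j|)\,\omega(q_1)\big]\le C\Lambda^{-1}\omega(q), \tag{S5}$$

with $C$ independent of $\Lambda$. To prove them, insert $|q_1|=|q|+\zeta-|q_2|-|q_3|$. The exponential in (S1) absorbs $e^{\Lambda\zeta}$ and the powers of $1+\zeta/\epsilon$, leaving $e^{-\zeta/2\epsilon}$. Then use

$$\iint e^{-\Lambda(|q_2|+|q_3|)-\zeta/2\epsilon}\,dq_2dq_3\le C\min\{\Lambda^{-2},(\epsilon+|q|)^2\}\le C(\epsilon+|q|)/\Lambda .$$

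For the third estimate, note that $\omega(q_1)/\omega(q)\le[(\epsilon+|q_1|)/(\epsilon+|q|)]^{3/2}e^{\zeta/\epsilon}$. The average of the right side depends only on $t=q/\epsilon$. By dominated convergence, as $|t|\to\infty$ it tends to $2\int_0^1(1-\tau)\tau^{3/2}d\tau=8/35<1/4$. So there is an absolute constant $t_0$ such that

$$3\,\mathbb E_q\omega(q_1)\le\tfrac34\omega(q)\qquad\text{for }|q|\ge t_0\epsilon. \tag{S6}$$

Consider the linear equation $r-3\varphi\,\mathbb E_q\ell(r(q_1))=f$ with $f$ of unit norm. It reduces to the scalar equation $y-3\mathbb E_qy(q_1)=\ell(f)$ for the even function $y=\ell(r)$. In the variable $t$ this is

$$\rho y-1_{\{|t|\le2/\epsilon\}}K(\rho y)=\rho\,\ell(f),$$

where $K$ is the Fourier transform of the compact operator $6(1-\partial^2)^{-1}\mathrm{sech}^2$.

The kernel of $1-\partial^2-6\,\mathrm{sech}^2$ is spanned by the odd function $\mathrm{sech}'$. So $1-K$ is invertible on even $L^2$ functions, and the cutoff changes $K$ by $O(\epsilon^2)$ in norm. There is thus a unique solution, and

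$$\|\rho y\|_{L^2(dt)}\le C\|\rho\omega\|_{L^2(dt)}\le C\epsilon^{3/2}.$$

Since $K$ maps $L^2$ into bounded continuous functions, $y$ is continuous and $|y|\le C\omega$ for $|t|\le t_0$. For $|t|\ge t_0$, (S6) gives $|y|/\omega\le\frac34\sup(|y|/\omega)+1$. The linear equation therefore has an inverse bounded uniformly in $\Lambda$ and $\epsilon$.

By (S3) and (S5), we can fix $\Lambda$ so large that $1-\Gamma_\epsilon'(U)$ also has a uniformly bounded inverse. The terms of $\Gamma_\epsilon(U+r)$ that are quadratic and cubic in $r$ are bounded multilinear maps, by (S5) and the boundedness of $\omega$.

The residual $\Gamma_\epsilon U-U$ is $O(\epsilon^2+q^2)$ by (S2). It tends to zero uniformly away from $q=0$, because $m_\epsilon$ and $\mathbb E_q$ converge there. Its weighted norm thus tends to zero, and the contraction principle gives (S4).

Define the real spinors

$$\Phi_a(x)=b\int_{-2}^2e^{iq(x-a)}\rho(q)F(q,x)\,dq .$$

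By (S4),

$$\Phi_a=b\epsilon\,\mathrm{sech}[\epsilon(x-a)]\varphi+O(\epsilon^2),\qquad\|\Phi_a\|_2^2=2b^2\epsilon[1+O(\epsilon^{3/2})].$$

Also $\mathcal R\Phi_a=\Phi_{-a}$ and $\tilde S\Phi_a=\Phi_{a-\pi/2}$.

Let $\mathcal I=\mathcal E-\mu N$. Integration over $x$ selects the total wavenumbers $\sum q_j=0,\pm4$ in the quartic term, and $\pm2$ in the $\sigma_3$ term. The remaining quadratic term does not depend on $a$. So, exactly,

$$
\begin{aligned}
\int\Phi_a\cdot\sigma_3\Phi_a\,dx&=-B_\epsilon e^{-\pi/\epsilon}\cos2a,\\
\mathcal I[\Phi_a]&=\mathrm{const}+e^{-2\pi/\epsilon}(gA_\epsilon\cos4a-hB_\epsilon\cos2a).
\end{aligned}\tag{S7}
$$

Here $A_\epsilon$ and $B_\epsilon$ are the integrals (4) with $F$ in place of $U$, with all $q_j$ ranging over $[-2,2]$, and with the extra weights $e^{2\pi/\epsilon}\prod_1^4\rho(q_j)$ and $e^{\pi/\epsilon}\rho(q)\rho(2-q)$. These weights are at most $1$. They tend to $1$ if all arguments are positive, and to $0$ if one is negative. Hence $A_\epsilon\to A$ and $B_\epsilon\to B$.

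**4. The linearized operators.** Let $(\,,)$ be the $L^2$ product. Put $\|w\|_\pm=\||H-\mu|^{\pm1/2}w\|_2$, with scalar products $(\,,)_\pm$. Since $|H(q)-\mu|\ge c(\epsilon^2+q^2)$,

$$\|w\|_2\le C\epsilon^{-1}\|w\|_+,\qquad\|w\|_-\le C\epsilon^{-1}\|w\|_2,\qquad\|w\|_\infty^2\le C\|w\|_2\|w\|_+. \tag{S8}$$

The last bound is the Gagliardo-Nirenberg inequality, applied separately to the Bloch amplitude near the edge and to the rest of $w$.

Split $w=w_{\rm lo}+w_{\rm hi}$ spectrally, with

$$w_{\rm lo}=b\epsilon\int_{|t|\le\epsilon^{-1/2}}\hat\chi(t)\,e^{i\epsilon t(x-a)}\varphi_{\epsilon t}\,dt .$$

We call $\chi(Y)=\int\hat\chi e^{itY}dt$ the envelope of $w$. On the high part, $|H-\mu|\ge c\epsilon$. The envelopes of $\Phi_a$ and $\Phi_a'=\partial_a\Phi_a$ are $\mathrm{sech}+o(1)$ and $-\epsilon(\mathrm{sech}'+o(1))$ in $H^1$. By (S4), their high parts are relatively $O(\epsilon^{1/2})$ in $\|\cdot\|_+$.

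On real spinors define

$$L_-=\mathcal H-\mu+g\,\Phi_a\cdot\Phi_a,\qquad L_+w=L_-w+2g(\Phi_a\cdot w)\Phi_a .$$

The potentials are $O(\epsilon^2)$, so their matrix elements involving $w_{\rm hi}$ are $O(\epsilon^{1/2})\|w\|_+^2$. In the low part we may replace $\varphi_{\epsilon t}$ by $\varphi$. The periodic factor $(\varphi\cdot\varphi)^2$ may be replaced by its mean $\beta$, because the envelopes have a narrow spectrum. Since $gb^2\beta=-2\alpha$, we obtain

$$(w,L_\pm w)=\alpha b^2\epsilon^3(\chi,\mathcal L_\pm\chi)+(w_{\rm hi},(H-\mu)w_{\rm hi})+o(1)\|w\|_+^2, \tag{S9}$$

where $\mathcal L_+=1-\partial^2-6\,\mathrm{sech}^2$ and $\mathcal L_-=1-\partial^2-2\,\mathrm{sech}^2$.

The operator $\mathcal L_-$ is nonnegative with kernel $\mathrm{sech}$. The operator $\mathcal L_+$ has kernel $\mathrm{sech}'$ and one negative eigenvalue. The identities $\mathcal L_+(Y\mathrm{sech}\,Y)'=-2\,\mathrm{sech}$ and $\mathcal L_-(Y\mathrm{sech}\,Y)=-2\,\mathrm{sech}'$ give

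$$(\mathrm{sech},\mathcal L_+^{-1}\mathrm{sech})=-\tfrac12,\qquad(\mathrm{sech}',\mathcal L_-^{-1}\mathrm{sech}')=\tfrac12 .$$

Let $Z_a$ be the space of real $w$ with $(w,\Phi_a')_+=0$. The cutoff in $t$ is harmless, because the $\mathrm{sech}^2$ terms are compact relative to the $H^1$ norm. So (S9) shows that the following forms have uniformly bounded inverses with respect to $\|\cdot\|_+$:

- (a) $L_+$ on $Z_a$;
- (b) $L_+$ on the $L^2$-orthogonal complement of $\Phi_a$ in $Z_a$;
- (c) $L_-$ on the orthogonal complement of $\Phi_a$, for either $(\,,)$ or $(\,,)_+$.

At the bottom edge, the forms (b) and (c) are positive definite. With the inverse from (c),

$$(\Phi_a',L_-^{-1}\Phi_a')=\frac{b^2\epsilon}{2\alpha}[1+o(1)]. \tag{S10}$$

All these statements persist if $\Phi_a$ is changed by $o(\epsilon^{3/2})$ in $\|\cdot\|_+$.

**5. Reduction, and proof of (5), (6) and (ii).** Let $\mathcal F(\psi)=(\mathcal H-\mu)\psi+g(\psi\cdot\psi)\psi$ and $\eta=\epsilon^{1/2}e^{-\pi/\epsilon}$. Because $F=\Gamma_\epsilon F$, only two terms survive in $\mathcal F(\Phi_a)$.

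The first is the part of the cubic term with $2<|q|\le6$. Its amplitude is $O(\rho(q))$, and it belongs to the fibre $q\mp4$. Its squared norm $\|\cdot\|_-^2$ is at most

$$C\int_2^6\frac{\rho^2\,dq}{(\epsilon+|q-4|)^2}\le C\eta^2 .$$

The second is $\Delta\sigma_3\Phi_a$. Since $\sigma_3$ shifts the fibre by $2$,

$$\|\sigma_3\Phi_a\|_-^2\le C\int_0^2\frac{\rho^2\,dq}{(\epsilon+2-q)^2}\le C\epsilon. \tag{S11}$$

Thus $\|\mathcal F(\Phi_a)\|_-\le C\eta$.

By (S8), on the ball $\|w\|_+\le c\epsilon^{3/2}$ the nonlinear remainder has Lipschitz constant $O(c)$ from $\|\cdot\|_+$ to $\|\cdot\|_-$. By (a), this ball contains a unique $w_a\in Z_a$ such that $\psi_a=\Phi_a+w_a$ solves

$$\mathcal F(\psi_a)=\gamma(a)|H-\mu|\Phi_a' \tag{S12}$$

for some number $\gamma(a)$. It satisfies $\|w_a\|_+\le C\eta$. Consequently

$$W(a)=\mathcal I[\Phi_a]+O(\eta^2),\qquad N=\|\Phi_a\|_2^2+O(e^{-\pi/\epsilon}).$$

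By (S11), $N_1-N_2$ differs from the first integral in (S7) by $O(\epsilon e^{-\pi/\epsilon})$.

These estimates can be differentiated in $a$. Let $D_a$ multiply the fibre $q\in[-2,2]$ by $e^{-iqa}$. It commutes with $H$, has a generator of norm $2$, and obeys $\Phi_a=D_a\Phi_0$. Conjugating (S12) by $D_a$ gives an equation on the fixed space $Z_0$, whose complexification is holomorphic in $a$.

For $|\mathrm{Im}\,a|\le c$, the linear part differs from that at $\mathrm{Re}\,a$ by $O(c\epsilon^2)$ as an operator on $L^2$. The residual bounds are unchanged. The same contraction therefore works in this strip, and Cauchy's estimates apply. Since $\eta^2=\epsilon e^{-2\pi/\epsilon}$, (S7) yields (5) and (6). We also get

$$\|\partial_aw_a\|_+\le C\eta,\qquad\partial_aN=O(e^{-\pi/\epsilon}).$$

Now $W'=2\gamma\,(\Phi_a',\partial_a\psi_a)_+$, and the last factor is of order $\epsilon^5$. So $\psi_a$ is a soliton exactly when $W'(a)=0$.

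Uniqueness gives $\mathcal R\psi_a=\psi_{-a}$ and $\tilde S^2\psi_a=\psi_{a-\pi}$. At $h=0$ it also gives $\tilde S\psi_a=\psi_{a-\pi/2}$. Thus $W$ is even and $\pi$-periodic, and $\pi/2$-periodic at $h=0$. The points in (ii) are therefore critical. The relations $\mathcal R\psi_0=\psi_0$ and $\tilde S\mathcal R\psi_{-\pi/4}=\psi_{-\pi/4}$, and their analogues at the other points, are the PT and CPT symmetries of real spinors.

**6. Proof of (i).** Let $\psi$ be any soliton with $N\le3b^2\epsilon$. Test the equation with $\operatorname{sgn}(H-\mu)\psi$ and absorb the $\Delta$ term by (S8). This gives $\|\psi\|_+^2\le2N\|\psi\|_\infty^2$. Combining it with (S8), we find

$$\|\psi\|_+\le C\epsilon^{3/2},\qquad c\epsilon\le\|\psi\|_\infty\le C\epsilon .$$

The equation then gives $\|\psi_{\rm hi}\|_+\le C\epsilon^2$. The envelope $\chi$, taken with $a=0$, is bounded in $H^1$ and obeys $\|\chi\|_\infty\ge c$ and $\|\chi\|_2^2\le3+o(1)$. Projecting the equation on the low part, as in (S9), we obtain

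$$-\chi''+\chi-2|\chi|^2\chi\to0\quad\text{in }H^{-1}.$$

We use the splitting theorem for Palais-Smale sequences [15]. Along a subsequence, any such sequence is, up to $o(1)$ in $H^1$, a finite sum of functions $e^{i\theta_j}\mathrm{sech}(Y-Y_j)$ with diverging separations. Each contributes $2$ to $\|\chi\|_2^2$, so there is exactly one. Hence $\psi$ lies within $o(\epsilon^{3/2})$ of the family $e^{i\theta}\Phi_a$ in $\|\cdot\|_+$.

Choose $\theta$ and $a$ to minimize this distance. Then $e^{-i\theta}\psi=\Phi_a+y+iz$ with real $y\in Z_a$ and real $z$ satisfying $(z,\Phi_a)_+=0$. The imaginary part of the equation is $(\mathcal H-\mu+gn)z=0$, so $z=0$ by (c). Uniqueness in (S12) gives $y=w_a$ and $\gamma(a)=0$.

**7. Proof of (iii).** Let $W'(a)=0$, and now form $L_\pm$ with $\psi=\psi_a$. For $\Psi=e^{-i\mu t}(\psi+y+iz)$ the linearized equations are

$$y_t=L_-z,\qquad z_t=-L_+y .$$

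The kernel of $L_-$ is spanned by $\psi$. So $\lambda\ne0$ is an eigenvalue whenever the form $(y,L_+y)+\lambda^2(y,L_-^{-1}y)$ has a kernel on $\psi^\perp$.

Differentiating (S12) gives $L_+\partial_a\psi_a=\gamma'|H-\mu|\Phi_a'$. This vector is orthogonal to $Z_a$, which contains $\psi$. Also $(\partial_a\psi_a,L_+\partial_a\psi_a)=W''/2$. Put

$$\xi=\partial_a\psi_a-\frac{\partial_aN}{2N}\psi\in\psi^\perp .$$

The subtracted term is $O(\eta)$ in $\|\cdot\|_+$. Therefore

$$(\xi,L_+\xi)=\tfrac12W''+O(\eta^2),\qquad|(\xi,L_+w)|\le C\eta\|w\|_+\quad(w\in Z_a).$$

Write $\psi^\perp=\mathbb R\xi\oplus(Z_a\cap\psi^\perp)$, and let $\lambda^2$ be real with $|\lambda^2|\le C\epsilon^{-1}e^{-2\pi/\epsilon}$. The $\lambda^2$ term is bounded by $C|\lambda^2|\epsilon^{-4}\|y\|_+^2$. By (b), we can therefore eliminate the second summand. By (S10), the remaining scalar equation is

$$\tfrac12W''+\lambda^2\frac{b^2\epsilon}{2\alpha}[1+o(1)]+O(\epsilon e^{-2\pi/\epsilon})=0 .$$

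Its left side is real and continuous in $\lambda^2$. The intermediate value theorem and the relation $\alpha/b^2=-g\beta/2$ give (7).

At the bottom edge with $W''>0$, the same elimination at $\lambda=0$ shows that $L_+$ is positive definite on $\psi^\perp$. So is $L_-$, by (c). The second variation of $\mathcal I$ is thus coercive in $H^1$ on perturbations orthogonal to $\psi$ and $i\psi$. This is the standard sufficient condition for orbital stability [16]. Theorem 2 is proved. ∎

**8. The bottom edge at $\delta=6$, $\kappa=2$ is regular.** Take $s=1$, and let $E(q)$ be the lowest band, which is even and $4$-periodic. It suffices to prove

$$E''(0)>0,\qquad E(2)>E(0).$$

Indeed, if in addition $E(q)\le E(0)$ somewhere in $(0,2)$, a level slightly above $E(0)$ would be taken three times there. The four-dimensional solution space of $H\psi=\mu\psi$ would then carry six distinct eigenvalues of $S$, which is impossible.

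We have $H=\frac12V^2-2+6\cos2x\,\sigma_3$ with $V=-i\partial_x-2\sigma_1$. At $q=0$ and $q=2$, reflection reduces the problem to the wavenumbers $2j+1$, $j\ge0$. The off-diagonal entries are $-3$. The first diagonal entry is shifted by $-3$ in the even sector and by $+3$ in the odd sector. Such a matrix with diagonal $d_j$ is nonnegative if there are $t_j>0$ with $t_j\le d_j-9/t_{j+1}$.

At $q=0$ we have $V_j=-1,5,3,9,7,\dots$, and the unshifted diagonal is $-1.5,\,10.5,\,2.5,\,38.5,\,22.5,\dots$

- The $2\times2$ corner of the even sector gives $E(0)<-5$, since $0.5\cdot15.5<9$.
- The odd sector is nonnegative, as shown by $t=(0.1,\,6.5,\,2.26,\,38,\,22,\,22,\dots)$.

At $q=2$ the lowest eigenvector is even, and the even sector of $H+5$ has diagonal $4.5,\,3.5,\,27.5,\,15.5,\dots$ The choice $t=(1,\,2.8,\,14,\,14,\dots)$ gives $E(2)\ge-5>E(0)$.

The ratios of consecutive coefficients of $\varphi$ obey $r_j=3/(d_j-E(0)-3r_{j+1})$ for $j\ge1$. For $j\ge3$ we have $d_j-E(0)>27$, and the decaying solution decreases there, so $r_j\le1/8$. Then $r_2<0.43$ and $r_1<0.22$. Using $|V_j|\le2j+3$, we get

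$$\langle|V\varphi|^2\rangle\le1+25(0.22)^2+(0.22\cdot0.43)^2(9+1.3)<2.4 .$$

The vector $V\varphi$ is odd, and the odd sector lies at least $5$ above $E(0)$. Second-order perturbation theory therefore gives $E''(0)\ge1-2(2.4)/5>0$. Both conditions are open, so they also hold for nearby $\delta$ and $\kappa$.
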